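\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\CC}{\mathcal C^{0,\alpha}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\rp}{\boldsymbol\eta}
\newcommand{\eps}{\varepsilon}

\title{Robust filtering with correlated noise:\\ sharp regularity thresholds for nondegenerate signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crisan, Diehl, Friz and Oberhauser proved that the nonlinear filter with correlated noise depends continuously on the $\alpha$-H\"older rough path lift of the observation. They needed more than four derivatives of the correlation vector fields $Z$ and of the sensor function $h$. Later work reduced the requirement on $Z$ to more than $p=1/\alpha>2$ derivatives. We determine the exact requirement when the signal's own noise is uniformly elliptic. For $Z$ of class $\Lip^\gamma$ and $h$ of class $\Lip^\nu$ in the signal variable, the filter always has a locally uniformly continuous version if and only if
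\[
\gamma>p-\tfrac32,\qquad \nu>p-2,\qquad \gamma+\nu>2p-3 .
\]
That version is then locally H\"older continuous in total variation. For $\nu=\gamma$, the threshold for local Lipschitz continuity is $p-1-\alpha$. Both thresholds for $Z$ tend to $1/2$ as $\alpha\uparrow1/2$. The proof uses a multiscale change of variables that replaces the rough term by a distributional drift.
\end{abstract}

\section{Introduction}

Consider a signal $X$ in $\R^{d_X}$ and an observation $Y$ in $\R^{d_Y}$ which solve
\begin{equation}\label{model}
\begin{aligned}
dX_t&=l_0(X_t,Y_t)\,dt+Z_k(X_t,Y_t)\,dW^k_t+L(X_t,Y_t)\,dB_t,\\
dY_t&=h(X_t,Y_t)\,dt+dW_t,\qquad Y_0=0 .
\end{aligned}
\end{equation}
Here $B$ and $W$ are Brownian motions, $X_0$ is bounded, and the three are independent. The filter is $\pi_t(f)=\E[f(X_t,Y_t)\mid\mathcal Y_t]$, where $(\mathcal Y_t)$ is the filtration of $Y$. By Brownian scaling we may take $t=1$.

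The filter is a measurable function of the observed path, determined only up to null sets. Recorded data are always an approximation of such a path, so one wants a continuous, or \emph{robust}, version. For $Z=0$ there is a version which is continuous in the supremum norm \cite{Clark,CC}. The same is true for correlated noise and scalar observations \cite{Davis,DS}, but not in general. Crisan, Diehl, Friz and Oberhauser \cite{CDFO} restored continuity by passing to the Stratonovich rough path lift $\mathbf Y$ of $Y$. They obtained $\pi_1(f)=\theta^f(\mathbf Y)$, with $\theta^f$ defined on the space $\CC$ of geometric $\alpha$-H\"older rough paths. For bounded Lipschitz $f$, their map is locally uniformly continuous if $Z,h\in\Lip^{4+\epsilon}$, and locally Lipschitz if $Z,h\in\Lip^{5+\epsilon}$.

Put $p=1/\alpha\in(2,3)$. Diehl, Oberhauser and Riedel \cite{DOR} and Friz, Hocquet and L\^e \cite{FHL} solved the underlying mixed equation for rough vector fields in $\Lip^\gamma$, $\gamma>p$; the critical case $\gamma=p$ is also treated in \cite{FHL}. On this basis Bugini, Friz, L\^e and Zhang \cite{BFLZ} proved local Lipschitz robustness for such $Z$ and for $h\in\Lip^3$. Models with jumps are studied in \cite{APT,SGH}. The exponent $p$ is the uniqueness threshold for rough differential equations \cite{Davie}, and these results make no use of the smoothing effect of $B$. The nondegenerate theory with irregular coefficients is raised as a question in \cite{FHL}. Since then, Huber \cite{Huber} has studied weak existence for rough stochastic equations. Bugini, Coghi, L\^e and Ling \cite{BCLL} have used regularization by $B$ to solve the martingale problem for Young drivers. That regime does not contain Brownian observation paths.

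We assume that $LL^\top$ is uniformly elliptic, and find that this is worth exactly $3/2$ derivatives of $Z$. Let $Z$ and $h$ be of class $\Lip^\gamma$ and $\Lip^\nu$ in $x$. The \emph{main result of the paper} (Theorems \ref{holder}, \ref{lip} and \ref{sharp}) is that locally uniformly continuous robustness holds for all such models precisely when
\begin{equation}\label{range}
\gamma>p-\tfrac32,\qquad \nu>p-2,\qquad \gamma+\nu>2p-3 .
\end{equation}
In this range the filter is locally H\"older continuous in total variation, so $f$ may be any bounded measurable function of $x$. For $\nu=\gamma$ and Lipschitz $f$, local Lipschitz continuity holds when $\gamma>p-1-\alpha$ and can fail when $\gamma<p-1-\alpha$. In particular, for coefficients independent of $y$, both conclusions of \cite{CDFO} hold with $Z,h\in\Lip^{1/2+\epsilon}$ once $\alpha$ is close enough to $1/2$. They fail for every $\alpha$ with $\Lip^{1/2}$ coefficients which are allowed to depend smoothly on $y$.

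Ellipticity is not assumed in \cite{CDFO,BFLZ}. We show that it cannot be dropped: without it, local H\"older continuity can fail for every $\gamma<p$. Two borderline questions are left open. They are Lipschitz continuity at $\gamma=p-1-\alpha$, and mere pointwise continuity on the boundary of \eqref{range}.

The argument has three steps.
\begin{itemize}
\item[\emph{Step} 1.] Instead of the flow of $Z$, which is too irregular, we construct a corrected flow. It trades the rough term for a drift with almost $\gamma+1-p$ derivatives and a potential with almost $\nu+1-p$ derivatives.
\item[\emph{Step} 2.] We estimate the resulting parabolic equation, uniformly over mollifications of the model.
\item[\emph{Step} 3.] We remove the mollification and identify the limit with the filter.
\end{itemize}
Flow transformations in filtering go back to Davis, and our starting point is the one in \cite{CDFO}. The multiscale correction in Step 1 appears to be new. The first condition in \eqref{range} says that the new drift has regularity above $-1/2$, the classical range for distributional drifts \cite{FIR}. The parabolic estimate is of a known type, and we prove it by the Littlewood--Paley freezing method, as in \cite{HWZ}. For the Lipschitz bound we differentiate along a joint lift, an idea found in Qian and Tudor \cite{QT}.

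Section \ref{s2} fixes notation. Section \ref{s3} states the results on the corrected flow and the parabolic estimate, which do not involve filtering. Section \ref{s4} contains the main theorems and their proofs. The results of Section \ref{s3} are proved in Section \ref{s5}.

\section{Nomenclature}\label{s2}

We fix $\alpha\in(1/3,1/2)$ and $p=1/\alpha$, write $d=d_X$, and sum over repeated indices.

$\Lip^\gamma$ is Stein's space of bounded $\gamma$-Lipschitz functions. We write $F\in\Lip^{\gamma,\gamma'}$ if $F(\cdot,y)$ is bounded in $\Lip^\gamma$ uniformly in $y$, and $F(x,\cdot)$ is bounded in $\Lip^{\gamma'}$ uniformly in $x$.

$\CC$ is the closure of the lifts of smooth paths on $[0,1]$, started at $0$, in the inhomogeneous $\alpha$-H\"older rough path metric $\rho$. We put $\|\rp\|=\rho(\rp,0)$, and identify a piecewise smooth path with its lift. The law of the Brownian rough path has full support in $\CC$ \cite[Chapter 13]{FV}.

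$\B^q=B^q_{\infty,\infty}(\R^d)$ has the norm $\|F\|_q=\sup_j2^{jq}|\Delta_jF|_\infty$, where $\Delta_j$ are the Littlewood--Paley blocks. For noninteger $q>0$ it is the H\"older space. We use interpolation and the product rule
\begin{equation}\label{prod}
\|FG\|_{q\wedge q'}\le C\|F\|_q\|G\|_{q'},\qquad q+q'>0,\quad q,q'\ne0;
\end{equation}
see \cite[Chapter 2]{BCD}.

For $\lambda\ge1$, $F=O_\lambda(K)$ means that $|D^iF|_\infty\le C_iK\lambda^i$ for every $i\ge0$. We put $|F|_\lambda=\max_{i\le2}\lambda^{-i}|D^iF|_\infty$, so that $\|F\|_q\le C\lambda^q|F|_\lambda$ for $0<q<2$.

We set $\tau_n=2^{-n}$ and $\lambda_n=2^{\alpha n}$, so that $\tau_n=\lambda_n^{-p}$. Fix $\chi\in C_c^\infty$ equal to $1$ near $0$. The mollification $F^n$ of $F(x,y)$ is obtained by applying the Fourier multiplier $\chi(\cdot/\lambda_n)$ in $x$ and in $y$.

Constants $C$ and $\eps>0$ may change from line to line. They depend on the exponents, on the assumed bounds for the coefficients, and on a bound $R$ for the rough path norms. They never depend on $n$ or on classical derivatives of the driving path.

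\section{Corrected flows}\label{s3}

In this section we make the following assumption.
\begin{itemize}
\item[(a1)] $Z\in\Lip^{\gamma,\gamma'}$ and $h\in\Lip^{\nu,\gamma'}$, where $\frac12<\sigma<1$, $1-\sigma\le\kappa<\sigma$ and
\[
p-2+\sigma<\gamma<p-1,\qquad p-1-\kappa<\nu<p-1<\gamma' .
\]
\end{itemize}
In particular $\gamma>\sigma$, $\nu>1-\kappa$ and $\gamma'>1$. With $\lambda=\lambda_n$ we therefore have
\begin{equation}\label{moll1}
Z^n,h^n=O_\lambda(1),\qquad DZ^n=O_\lambda(\lambda^{1-\sigma}),\qquad Dh^n=O_\lambda(\lambda^{\kappa}).
\end{equation}
Change the multiplier first in $x$ and then in $y$. The difference of the two multipliers in $x$ is supported in an annulus, so it can be written as a divergence. This gives
\begin{equation}\label{moll2}
Z^{n+1}-Z^n=\operatorname{div}_xA^n+E^n,\qquad A^n=O_\lambda(\lambda^{-1-\gamma}),\quad E^n=O_\lambda(\lambda^{-\gamma'}).
\end{equation}
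The same holds for $h$, with $\nu$ in place of $\gamma$.

For a smooth path $\eta$ and $t\ge t_0$ we consider the equations
\begin{equation}\label{flow}
\begin{aligned}
\dot\Phi^n_t(x)&=Z^n_k(\Phi^n_t(x),\eta_t)\dot\eta^k_t-\beta^n_t(x),&\Phi^n_{t_0}(x)&=x,\\
\dot\Psi^n_t(x)&=h^{n,k}(\Phi^n_t(x),\eta_t)\dot\eta^k_t-\mu^n_t(x),&\Psi^n_{t_0}(x)&=0 .
\end{aligned}
\end{equation}
The correctors $\beta^n,\mu^n$ are at our disposal. When comparing two pairs $(n,\eta)$ and $(\bar n,\bar\eta)$, we put a bar on the objects belonging to the second pair, and set
\[
\delta=2^{-(n\wedge\bar n)}+\rho(\eta,\bar\eta).
\]

\begin{theorem}\label{normal}
Assume \textup{(a1)} and let $R>0$. Fix $n_0$ sufficiently large, depending on $R$, and call the dyadic intervals $[t_0,t_0+\tau_{n_0}]\subset[0,1]$ \emph{blocks}. For every block, every $n\ge n_0$ and every smooth $\eta$ with $\|\eta\|\le R$, there are $\beta^n,\mu^n$, piecewise constant in $t$ and $C_b^\infty$ in $x$, with the following properties. The solution of \eqref{flow} satisfies $|D\Phi^n_t-I|\le\frac12$. Moreover $\Xi_t=(\Phi^n_t-\mathrm{id},\Psi^n_t,\beta^n_t,\mu^n_t)$ satisfies
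\[
\|\Xi_t\|\le C,\qquad \|\Xi_t-\bar\Xi_t\|\le C\delta^\eps
\qquad\text{in }\ \B^{1+\sigma}\times\B^{2-\kappa}\times\B^{\sigma-1}\times\B^{-\kappa},
\]
uniformly on the block.
\end{theorem}

The next result is needed only for Lipschitz continuity. Let $\omega=(\eta,\zeta)$ be a smooth path in $\R^{2d_Y}$. Define the matrix field $V^n$, with values acting from $\R^{2d_Y}$ to $\R^d\times\R$, by
\[
V^n(x,\omega)\dot\omega=\zeta^i\,\partial_{y_i}(Z^n_k,h^{n,k})(x,\eta)\,\dot\eta^k+(Z^n_k,h^{n,k})(x,\eta)\,\dot\zeta^k .
\]
Put $M=(D\Phi^n)^{-1}$, and let $F^{(n)}$ be the matrix $(e,e^0)\mapsto(Me,\ e^0-\nabla\Psi^n\cdot Me)$ on $\R^d\times\R$. Set
\[
G^n_t=F^{(n)}_t\,V^n(\Phi^n_t,\omega_t).
\]

\begin{theorem}\label{variation}
Assume \textup{(a1)} with $\nu=\gamma$ and $\kappa=1-\sigma$, and let $\partial_yZ,\partial_yh\in\Lip^{\gamma,\gamma'}$. If $\|\omega\|\le R$, then on each block
\[
\int_{t_0}^tG^n_s\,d\omega_s=\xi_t+\int_{t_0}^t\xi'_s\,ds,\qquad
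\|\xi_t-\xi_s\|_\sigma\le C|t-s|^\alpha,\quad\|\xi'_t\|_{\sigma-1}\le C .
\]
\end{theorem}

Finally, for $\G_t=\frac12\tilde a_t:D^2+\tilde b_t\cdot\nabla+\tilde c_t$, with coefficients that are bounded in $C_b^\infty$ as functions of $t\in[0,1]$, put
\[
[\G]=\sup_t\big(\|\tilde a_t\|_\sigma+\|\tilde b_t\|_{\sigma-1}+\|\tilde c_t\|_{-\kappa}\big).
\]

\begin{theorem}\label{schauder}
Let $\sigma,\kappa$ be as in \textup{(a1)}, and let $2-\sigma<r<2-\kappa$ and $r-2<q\le r$. Then $\|\G_tu\|_{r-2}\le C[\G]\|u\|_r$. If $[\G]\le K$ and $\tilde a\ge K^{-1}I$, every solution of $\partial_tu+\G_tu=0$ which is bounded in $C_b^\infty$ satisfies
\[
\|u_s\|_r\le C_K(t-s)^{(q-r)/2}\|u_t\|_q,\qquad s<t .
\]
\end{theorem}

\section{Assumptions and main results}\label{s4}

We use one of the following assumptions.
\begin{itemize}
\item[(A1)] $l_0$ is bounded and H\"older continuous, $L\in\Lip^1$, and $a=LL^\top$ is uniformly elliptic. Further, $Z\in\Lip^{\gamma,\gamma'}$ and $h\in\Lip^{\nu,\gamma'}$, with $\gamma,\nu>0$ and $\gamma'>p-1$.
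\item[(A1$'$)] (A1) holds with $\nu=\gamma$, and the first $y$-derivatives of $l_0,L,Z,h$ belong to the same classes as $l_0,L,Z,h$, respectively.
\end{itemize}
Under (A1) the diffusion matrix of $(X,Y)$ is bounded, continuous and uniformly elliptic. So \eqref{model} has a unique weak solution \cite[Theorem 7.2.1]{SV}, and the filter is well defined.

We recall what is known for $C_b^\infty$ coefficients. Put $D_k=Z_k\cdot\nabla_x+\partial_{y_k}$ and
\[
b=l_0-Z_kh^k-\tfrac12D_kZ_k,\qquad c=-\tfrac12\big(|h|^2+D_kh^k\big).
\]
For piecewise smooth $\eta$ define, with all coefficients evaluated at $(X^\eta_t,\eta_t)$ and $X_0^\eta=X_0$,
\begin{equation}\label{KS}
dX^\eta=b\,dt+Z_k\,d\eta^k+L\,dB,\qquad
g(\eta)(f)=\E\Big[f(X^\eta_1)\exp\int_0^1\big(c\,dt+h^kd\eta^k\big)\Big].
\end{equation}
Let $\mathbb P_0$ be the Girsanov measure under which $Y$ is a Brownian motion, and let $\mathcal E=d\mathbb P/d\mathbb P_0$. By \cite[Theorems 2, 6, 7 and their proofs]{CDFO}, $g$ extends to a map from $\CC$ to the finite positive measures. For bounded Lipschitz $f$, the function $g(\cdot)(f)$ is continuous and
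\begin{equation}\label{known}
g(\mathbf Y)(f)=\E_0[f(X_1)\mathcal E\mid\mathcal Y_1]\quad\text{a.s.}
\end{equation}
This holds for every $\alpha\in(1/3,1/2)$. See also \cite{APT,BFLZ}, where the measurability questions are treated in detail.

\begin{theorem}\label{holder}
Assume \textup{(A1)} and \eqref{range}. There is a unique continuous map $\theta$ from $\CC$ to the probability measures on $\R^d$ such that
\[
\pi_1(f)=\theta(\mathbf Y)\big(f(\cdot,Y_1)\big)\quad\text{a.s.}
\]
for all bounded measurable $f$. For every $R$ there are $C,\eps>0$ such that
\[
\|\theta(\rp)-\theta(\bar\rp)\|_{\mathrm{TV}}\le C\rho(\rp,\bar\rp)^\eps\qquad\text{whenever }\|\rp\|,\|\bar\rp\|\le R .
\]
\end{theorem}

\begin{proof}
Condition \eqref{range} says exactly that $\max(\frac12,p-1-\nu)<\min(1,\gamma+2-p)$. Choose $\kappa<\sigma$ strictly between these two numbers. After lowering $\gamma$ and $\nu$ if necessary, (a1) holds. Let $a^n,b^n,c^n,g^n$ belong to the model with coefficients $l_0^n,L^n,Z^n,h^n$. For large $n$ the matrices $a^n$ are uniformly elliptic and uniformly Lipschitz. In Steps 1 and 2, $\eta$ and $\bar\eta$ are smooth with norm at most $R$, and test functions are $C_b^\infty$.

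\emph{Step 1: Change of variables.} Let $P_{s,t}$ be the backward evolution generated by
\[
\mathcal L_t=\mathcal A_t+\dot\eta^k_t(Z^n_k\cdot\nabla+h^{n,k}),\qquad
\mathcal A_t=\tfrac12a^n:D^2+b^n\cdot\nabla+c^n,
\]
with coefficients evaluated at $(x,\eta_t)$. By the Feynman--Kac formula, $g^n(\eta)(f)=\pi_0(P_{0,1}f)$, where $\pi_0$ is the law of $X_0$.

On a block, drop the index $n$ from $\Phi,\Psi,\beta,\mu$ and put
\[
T_tu=e^{\Psi_t}\,u\circ\Phi_t,\qquad U_t=(\Phi_t,\eta_t),\qquad \mathbf D=M^\top(\nabla-\nabla\Psi).
\]
Then $T_t\nabla=\mathbf DT_t$. If $\partial_tu+\mathcal L_tu=0$, then by \eqref{flow} the terms containing $\dot\eta$ cancel in the equation for $\tilde u_t=T_tu_t$. We get $\partial_t\tilde u+\G_t\tilde u=0$, with
\[
\G=\tfrac12a^n_{ij}(U)\mathbf D_i\mathbf D_j+(b^n(U)+\beta)\cdot\mathbf D+c^n(U)+\mu .
\]
Its evolution is $Q_{s,t}=T_sP_{s,t}T_t^{-1}$. We claim that
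\begin{equation}\label{Gbound}
[\G]\le C,\qquad[\G-\bar\G]\le C\delta^\eps .
\end{equation}

By \eqref{moll2}, the increments of $Z^n(\cdot,y)$ decay geometrically in $\B^\sigma$, and those of $\partial_yZ^n(\cdot,y)$ in $\B^{\sigma-1}$. For $h$ the corresponding spaces are $\B^{1-\kappa}$ and $\B^{-\kappa}$. Since $2\sigma>1$ and $\sigma>\kappa$, \eqref{prod} gives
\[
\sup_y\big(\|b^{n+1}-b^n\|_{\sigma-1}+\|c^{n+1}-c^n\|_{-\kappa}\big)\le C2^{-\eps n}.
\]
By Lemma \ref{pair}(ii), $b^n(U)$ is bounded in $\B^{\sigma-1}$. For $n_0\le k\le n\wedge\bar n$, the Lipschitz constant of $b^k$ is at most $C^k$. Comparing with $b^k$ we obtain
\[
\|b^n(U)-b^{\bar n}(\bar U)\|_{\sigma-1}\le C2^{-\eps k}+C^k\delta^\eps .
\]
Taking $k$ to be a small multiple of $\log(1/\delta)$, but at least $n_0$, yields $C\delta^\eps$ with a smaller $\eps$. The same argument applies to $c^n(U)$ in $\B^{-\kappa}$. For $a^n(U)$ in $\B^\sigma$, interpolate between the supremum and Lipschitz norms.

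Now expand $\G$. Its leading coefficient is $Ma^n(U)M^\top$, which is uniformly elliptic and lies in $\B^\sigma$. In the first order coefficient, the only factors of negative regularity are $DM$, $b^n(U)$ and $\beta$. They lie in $\B^{\sigma-1}$ and are multiplied by elements of $\B^\sigma$. In the zero order coefficient the same factors are multiplied in addition by $\nabla\Psi\in\B^{1-\kappa}$. The other singular factors are $D^2\Psi$, $c^n(U)$ and $\mu$, which lie in $\B^{-\kappa}$ and are multiplied by elements of $\B^\sigma$. All these products are allowed by \eqref{prod}, and $\B^{\sigma-1}\subset\B^{-\kappa}$. So Theorem \ref{normal} gives \eqref{Gbound}.

\emph{Step 2: Uniform estimates.} Fix $r\in(2-\sigma,2-\kappa)$ and $q\in(r-2,0)$. The maps $T_t$ are bounded on $\B^r$ and, by Lemma \ref{pair}(ii), on $\B^q$. Also $|(T_t-\bar T_t)f|_\infty\le C\delta^\eps\|f\|_r$.

Choose $r'\in(2-\sigma,r)$. Theorem \ref{schauder} shows that $Q_{s,t}:\B^{r-2}\to\B^{r'}$ has norm at most $C(t-s)^{-1+(r-r')/2}$, which is integrable. On a block $[t_0,t_1]$ we have $P_{t_0,t_1}=Q_{t_0,t_1}T_{t_1}$ and
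\[
Q_{t_0,t_1}-\bar Q_{t_0,t_1}=\int_{t_0}^{t_1}Q_{t_0,t}(\G_t-\bar\G_t)\bar Q_{t,t_1}\,dt .
\]
Hence
\[
\|P_{t_0,t_1}f\|_r\le C\|f\|_q,\qquad|(P_{t_0,t_1}-\bar P_{t_0,t_1})f|_\infty\le C\delta^\eps\|f\|_r .
\]
Since $\B^r\subset L^\infty\subset\B^q$, we can telescope over the $2^{n_0}$ blocks:
\[
|g^n(\eta)(f)|\le C\|f\|_q,\qquad|g^n(\eta)(f)-g^{\bar n}(\bar\eta)(f)|\le C\delta^\eps\|f\|_r .
\]
Apply the second bound to $\sum_{i\le j}\Delta_if$ and the first to the rest of $f$. The difference is then at most $C(\delta^\eps2^{jr}+2^{jq})|f|_\infty$. Optimizing in $j$,
\begin{equation}\label{TV}
\|g^n(\eta)-g^{\bar n}(\bar\eta)\|_{\mathrm{TV}}\le C\delta^\eps .
\end{equation}

We also need a lower bound for the mass. We have $Q_{s,t}1-1=\int_s^tQ_{s,t'}\G_{t'}1\,dt'$, which is $O((t-s)^\eps)$ by Theorem \ref{schauder}. So $Q_{s,t}1\ge\frac12$ on intervals of a fixed small length. As $Q$ and $P$ preserve positivity and $\Psi$ is bounded, iteration gives
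\begin{equation}\label{mass}
C^{-1}\le g^n(\eta)(1)\le C .
\end{equation}

\emph{Step 3: Identification.} Each $g^n$ is continuous, so \eqref{TV} and \eqref{mass} extend to rough paths. Thus $g^n(\rp)$ converges in total variation to a measure $g(\rp)$. The normalization $\theta=g/g(1)$ satisfies the stated H\"older estimate.

The laws of the mollified models converge weakly to that of $(X,Y)$ \cite[Theorem 11.1.4]{SV}. By \eqref{known}, for $f\in C_b^\infty(\R^d)$ and bounded continuous $\Upsilon$,
\[
\E^n[f(X_1)\Upsilon(Y)]=\E_0[g^n(\mathbf Y)(f)\Upsilon(Y)],
\qquad \E_0\big[g^n(\mathbf Y)(1)^2\big]\le e^{|h^n|_\infty^2}\le C .
\]
The second bound gives uniform integrability, so the first identity passes to the limit. Therefore $g(\mathbf Y)(1)$ is the density of $Y$ with respect to Wiener measure, and $\theta(\mathbf Y)$ is the conditional law of $X_1$ given $Y$. Uniqueness follows from the support theorem.
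\end{proof}

\begin{theorem}\label{lip}
Assume \textup{(A1$'$)} with $\gamma>p-1-\alpha$. For every bounded Lipschitz $f$, the map $\rp\mapsto\theta(\rp)(f(\cdot,\eta_1))$ is Lipschitz on bounded subsets of $\CC$.
\end{theorem}

\begin{proof}
Lowering $\gamma$ if necessary, we can arrange (a1) with $\sigma>1-\alpha$ and $\kappa=1-\sigma$. We keep the notation of the previous proof. By \eqref{mass} it suffices to prove a Lipschitz bound for $g^n(\cdot)(f)$, uniformly in $n$ and in $f\in C_b^\infty(\R^d)$ with $|f|_{\Lip^1}\le1$.

\emph{Step 1: Directional derivatives.} Let $\omega=(\eta,\zeta)$ be smooth with $\|\omega\|\le R$. We claim that
\begin{equation}\label{deriv}
\Big|\frac d{de}\Big|_{e=0}g^n(\eta+e\zeta)(f)\Big|\le C .
\end{equation}
By Duhamel's formula the derivative is $\int_0^1\pi_0P_{0,t}(\mathcal L'_tP_{t,1}f)\,dt$, where $\mathcal L'$ is the $e$-derivative of $\mathcal L$.

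Consider one block $[t_0,t_1]$, and put
\[
\varrho_t=\pi_0P_{0,t_0}Q_{t_0,t},\qquad\tilde u_t=T_tP_{t,1}f,\qquad \G'_t=T_t(\zeta_t\cdot\partial_y\mathcal A_t)T_t^{-1}.
\]
Let a field $\xi=(\xi^x,\xi^0)$ with values in $\R^d\times\R$ act by $\xi u=\xi^x\cdot\nabla u+\xi^0u$. Then $T_t\mathcal L'_tT_t^{-1}=\G'_t+G^n_t\dot\omega_t$. By Theorem \ref{variation} the block contributes
\begin{equation}\label{two}
\int_{t_0}^{t_1}\varrho_t\big((\G'_t+\xi'_t)\tilde u_t\big)\,dt+\int_{t_0}^{t_1}m_t(d\xi_t),
\qquad m_t(\xi):=\varrho_t(\xi\tilde u_t).
\end{equation}
By (A1$'$), the argument for \eqref{Gbound} gives $[\G'+\xi']\le C$. The measure $\varrho_t$ has bounded mass, and $\|\tilde u_{t_1}\|_1\le C$. For $-\sigma<q<0$ and $2-\sigma<r<1+\sigma$, Theorem \ref{schauder} yields
\begin{equation}\label{ends}
|\varrho_t(F)|\le C(t-t_0)^{-1+\eps}\|F\|_q,\qquad\|\tilde u_t\|_r\le C(t_1-t)^{(1-r)/2}.
\end{equation}
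Taking $q=r-2$ shows that the first integral in \eqref{two} is bounded.

For the second, fix $\vartheta\in(1-\alpha,\sigma)$. Both $1+\vartheta$ and $2-\vartheta$ are admissible values of $r$. Using $Q_{s,t}-1=\int_s^t\G_{t'}Q_{t',t}\,dt'$ and Theorem \ref{schauder}, we find
\[
\|(Q_{s,t}-1)F\|_{-\vartheta}\le C(t-s)^\vartheta\|F\|_\vartheta,\qquad
\|(Q_{s,t}-1)F\|_{1-\vartheta}\le C(t-s)^\vartheta\|F\|_{1+\vartheta}.
\]
The first bound uses $r=2-\vartheta$ and $q=\vartheta$. The second interpolates between the bounds $C(t-s)\|F\|_{1+\vartheta}$ in $\B^{\vartheta-1}$ and $C\|F\|_{1+\vartheta}$ in $\B^{1+\vartheta}$. Now
\[
m_t(\xi)-m_s(\xi)=\varrho_s\big((Q_{s,t}-1)(\xi\tilde u_t)-\xi\,(Q_{s,t}-1)\tilde u_t\big).
\]
By \eqref{prod}, the argument of $\varrho_s$ has $\B^{-\vartheta}$ norm at most $C(t-s)^\vartheta\|\xi\|_\sigma\|\tilde u_t\|_{1+\vartheta}$.

Divide the block into intervals whose lengths $\ell$ are dyadic and comparable to their distance from $\{t_0,t_1\}$. There are boundedly many of each length. On such an interval, \eqref{ends} shows that $m$, viewed as a path in the dual of $\B^\sigma$, has $\vartheta$-H\"older constant at most $C\ell^{-1}$. Its supremum is at most $C\sup\|\tilde u_t\|_{2-\vartheta}\le C\ell^{-(1-\vartheta)/2}$. Since $\alpha+\vartheta>1$, Young's inequality bounds the integral over this interval by
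\[
C\big(\ell^{\alpha-(1-\vartheta)/2}+\ell^{\alpha+\vartheta-1}\big).
\]
Both exponents are positive. Summing proves \eqref{deriv}.

\emph{Step 2: Joining two rough paths.} Let $\|\rp\|,\|\bar\rp\|\le R$ and $e_0=\rho(\rp,\bar\rp)\in(0,1]$. The path $\zeta=(\bar\eta-\eta)/e_0$ has $\alpha$-H\"older constant at most $1$. We use the Lyons--Victoir extension theorem \cite{LV} in its quantitative form \cite{BZ}: for $\alpha<1/2$, any two scalar $\alpha$-H\"older paths have a cross integral which satisfies Chen's relation, with $2\alpha$-H\"older norm at most $C$ times the product of their H\"older constants. Hence $\rp$ extends to a weakly geometric rough path $\boldsymbol\omega$ over $(\eta,\zeta)$ of norm at most $C$.

Let $\rp^e$ be the image of $\boldsymbol\omega$ under $(y,z)\mapsto y+ez$. Then $\rp^0=\rp$, and $\rp^{e_0}$ has the same first level as $\bar\rp$. The second level of $\bar\rp$ minus that of $\rp^{e_0}$ equals $e_0(S_t-S_s)$, where $S$ is an antisymmetric matrix path with $2\alpha$-H\"older constant at most $C$. Add $\frac12(S_t-S_s)$ to both off-diagonal blocks of the second level of $\boldsymbol\omega$. The result is still weakly geometric and of bounded norm, and now $\rp^{e_0}=\bar\rp$.

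There are smooth paths of uniformly bounded norm converging to $\boldsymbol\omega$ in every $\alpha'$-H\"older metric, $\alpha'<\alpha$ \cite[Chapter 8]{FV}. Integrate \eqref{deriv} over $e\in[0,e_0]$ for these paths, and use the continuity of $g^n$ for the exponent $\alpha'$. This gives $|g^n(\rp)(f)-g^n(\bar\rp)(f)|\le Ce_0$.
\end{proof}

In the next theorem, a \emph{version} of $\pi_1(f)$ is a function on $\CC$ whose value at $\mathbf Y$ is almost surely $\pi_1(f)$.

\begin{theorem}\label{sharp}
In each of the following cases there are $f\in C_b^\infty$ and a model with $d_X=d_Y=2$, whose coefficients have bounded $y$-derivatives of all orders, with the stated property.
\begin{itemize}
\item[\textup{(a)}] If $\gamma,\nu>0$ violate \eqref{range}, the model satisfies \textup{(A1)} and $\pi_1(f)$ has no locally uniformly continuous version. If one of the inequalities is strictly reversed, it has no continuous version.
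\item[\textup{(b)}] If $0<\gamma<p-1-\alpha$, the model satisfies \textup{(A1$'$)} and $\pi_1(f)$ has no locally Lipschitz version.
\item[\textup{(c)}] If $0<\gamma<p$, the model has $L=0$, $h=0$, $l_0\in\Lip^1$, $Z\in\Lip^\gamma$, and $\pi_1(f)$ has no locally H\"older continuous version.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: The models.} In this proof $\lambda_j=2\pi2^{j^2}$ for $j\ge1$. The balls with centres $y_j=(1,2^{-j})$ and radii $2^{-j-2}$ are disjoint. Let $\chi_j(y)$ be a standard cutoff supported in the $j$th ball and equal to $1$ on the concentric ball of half the radius. Always $X_0=0$, $Z_1=(1,0)$, and $l_0$ is chosen so that $b=0$. For (a) and (b) take $L=I$, put $\phi=(2+\tanh)/3$, and use one of two models:
\begin{align*}
\text{I:}\quad&Z_2=\sum_j\chi_j\lambda_j^{-\gamma}(\cos\lambda_jx_1,\sin\lambda_jx_1),\qquad h=0,\qquad f=\sin x_2;\\
\text{II:}\quad&Z_2=\sum_j\chi_j\lambda_j^{-\gamma}(\cos\lambda_jx_1,0),\qquad h=\Big(0,\ \phi(x_2)\sum_j\chi_j\lambda_j^{-\nu}\sin\lambda_jx_1\Big),\qquad f=\phi(x_2).
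\end{align*}
For (a), use II with $\Gamma=\min(\gamma+\nu-1,2\nu)$ if $\gamma\ge p-\frac32$ and this minimum is at most $2p-4$. Otherwise use I with $\Gamma=2\gamma-1$. Then $\Gamma\le2p-4$, strictly so if an inequality in \eqref{range} is strictly reversed. If $\Gamma\le0$, increase $\gamma$ in I, or $\nu$ in II, until $0<\Gamma<2p-4$. For (b), use I after strictly increasing $\gamma$ to a value in $(p-\frac32,p-1-\alpha)$. In all cases $\gamma>\frac12$, so $l_0$ is H\"older continuous, and the required assumptions hold.

Let $O_j$ be the complement of the closure of the union of all balls but the $j$th. Until $Y$ leaves $O_j$, the law of $(X,Y)$ agrees with that of the smooth model in which only the $j$th summand is kept \cite[Theorem 10.1.1]{SV}. So the two filters agree a.s.\ on the event that $Y$ stays in $O_j$. The corresponding set of rough paths is open. By the support theorem, any continuous version $\theta^f$ is therefore given by $g(\eta)(f)/g(\eta)(1)$, with $g$ as in \eqref{KS}, on piecewise smooth paths which stay in $O_j$.

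\emph{Step 2: The paths.} Write $\lambda=\lambda_j$, and let $\varpi=\varpi_j$ satisfy $\lambda^2\ll\varpi\le\lambda^p$. For $e\in\{0,1\}$, let $\eta^{j,e}$ pass linearly through $(0,0)$, $(0,2^{-j})$, $y_j$ at times $0,\frac14,\frac12$, and then let
\[
\eta^{j,e}_{1/2+t}=y_j+\lambda^{-1}\big(\sin\varpi t+e\sin\lambda^2t,\ \sin2\varpi t\big),\qquad0\le t\le\tfrac12 .
\]
Let $\eta^\infty$ be the uniform limit of these paths. For $e=0$ the loop is a figure eight, which encloses no area. On an interval of length $\ell$, its $i$th level increment is therefore $O(\lambda^{-i}(1\wedge\varpi\ell)^i)$, $i=1,2$.

The perturbation $\lambda^{-1}\sin\lambda^2t$ changes the first level by $O(\lambda\ell\wedge\lambda^{-1})$. After an integration by parts, its effect on the second level within the looping phase consists of products of increments and of $\int\sin(2\varpi t)\cos(\lambda^2t)\,dt$. This is $O(\ell\wedge\lambda^{-2})$. With Chen's relation we obtain
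\begin{equation}\label{dist}
\rho(\eta^{j,0},\eta^\infty)\le C\big(2^{-j}+\varpi^\alpha/\lambda\big),\qquad
\rho(\eta^{j,0},\eta^{j,1})\le C\lambda^{2\alpha-1}.
\end{equation}

\emph{Step 3: The filter along these paths.} Restart the clock at time $\frac12$ and condition on $B^2$. In model I put $z=\lambda^{-\gamma}$ and $z_t=iz$. In model II put $z=\lambda^{-\nu}$ and $z_t=z\phi(B^2_t)$. Set
\[
s_j=(\lambda^{1-\gamma}+z)\varpi\lambda^{-3},\qquad\Lambda=z(\lambda^{1-\gamma}+z)\varpi^2\lambda^{-4}.
\]
Our choices of $\varpi$ will ensure that $s_j\to0$ and $\Lambda\le1$. The process $\tilde X=X^1-\eta^1$ starts from the law $N(0,\frac12)$ and solves $d\tilde X=dB^1+\lambda^{-\gamma}\cos(\lambda X^1)\,d\eta^2$. Define
\[
m_k(t)=\E\Big[\exp\Big(ik\lambda\tilde X_t+\int_0^tz_s\sin(\lambda X^1_s)\,d\eta^2_s\Big)\Bigm|B^2\Big],
\]
\[
\psi_t=e^{i\lambda\eta^1_t}\dot\eta^2_t=\frac\varpi\lambda\,\varphi(\varpi t)\exp(ie\sin\lambda^2t),\qquad
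\varphi(u)=2\exp(i\sin u)\cos2u .
\]
By It\^o's formula,
\[
\dot m_k=-\tfrac12k^2\lambda^2m_k+\tfrac i2(k\lambda^{1-\gamma}-z_t)\psi_tm_{k+1}+\tfrac i2(k\lambda^{1-\gamma}+z_t)\bar\psi_tm_{k-1}.
\]
Let $S(t)=\sup_{s\le t}|m_0(s)|\ge1$ and $S'(t)=\sup_{s\le t,\,k\ne0}|m_k(s)|$. Variation of constants gives $S'\le e^{-\lambda^2/4}+Cs_j(S+S')$, so $S'\le Cs_jS$. Then $|\dot m_0|\le C\Lambda S$. By Gronwall's lemma, $m_0$ is uniformly bounded and Lipschitz.

Insert this in the equations for $k=\pm1$, and use the uniform continuity of $z_t/z$. With $\tilde\psi_t=\frac{\lambda^2}2\int_0^te^{-\lambda^2(t-s)/2}\bar\psi_s\,ds$ we get, uniformly in $t$,
\[
m_1=i(\lambda^{1-\gamma}+z_t)\lambda^{-2}\tilde\psi_tm_0+o(s_j),\qquad
m_{-1}=-i(\lambda^{1-\gamma}+z_t)\lambda^{-2}\overline{\tilde\psi_t}\,m_0+o(s_j).
\]
Consequently
\[
\dot m_0=z_t(\lambda^{1-\gamma}+z_t)\lambda^{-2}\operatorname{Re}(\psi_t\tilde\psi_t)\,m_0+o(\Lambda).
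\]
The mean of $\varphi$ is $\varkappa=2J_2(1)>0$, where $J_2$ is the Bessel function. Integration by parts shows that replacing $\varphi$ by $\varkappa$ in $\tilde\psi$ changes $(\lambda/\varpi)\tilde\psi$ by $O(\lambda^2/\varpi)=o(1)$. Average first over $\varpi t$ and then over $\lambda^2t$. The bounded functions $(\lambda/\varpi)^2\operatorname{Re}(\psi\tilde\psi)$ then converge weakly to the constant
\[
c_e=\frac{\varkappa^2}{4\pi}\int_0^{2\pi}\!\!\int_0^\infty\exp(-v/2)\cos\big(e\sin u-e\sin(u-v)\big)\,dv\,du .
\]
Clearly $c_1<c_0=\varkappa^2$. We have shown that
\[
m_0(\tfrac12)=\exp\Big(c_e\varpi^2\lambda^{-4}\int_0^{1/2}z_t(\lambda^{1-\gamma}+z_t)\,dt\Big)+o(\Lambda).
\]
In model I the coefficient $c$ vanishes, and we obtain
\begin{equation}\label{I}
\theta^f(\eta^{j,e})=\exp(-\tfrac12)\sin(c_e\Lambda/2)+o(\Lambda).
\end{equation}
In model II the coefficient $c$ is uniformly $o(1)$ along $\eta^{j,e}$, because $\gamma+\nu>1$. Let $\varsigma=\lim\lambda^{1-\gamma}/(\lambda^{1-\gamma}+z)$. In the original clock, put $H=\int_{1/2}^1(\varsigma\phi+(1-\varsigma)\phi^2)(B^2_t)\,dt$. For fixed $\Lambda$, dominated convergence gives
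\begin{equation}\label{II}
\theta^f(\eta^{j,e})\to F(c_e\Lambda),\qquad F(s)=\frac{\E[\phi(B^2_1)\exp(sH)]}{\E[\exp(sH)]}.
\end{equation}
Here $F'(0)=\operatorname{Cov}(\phi(B_1^2),H)>0$, since strictly increasing functions of positively correlated Gaussian variables are positively correlated.

\emph{Step 4: Proof of \textup{(a)} and \textup{(b)}.} For (a), choose $\varpi$ so that $\Lambda$ is a small positive constant. Then $\varpi\asymp\Lambda^{1/2}\lambda^{2+\Gamma/2}$. In model I we have $s_j=O(\lambda^{-1/2})$, and in model II we have $s_j=O(\lambda^{p-2-\gamma}+\lambda^{p-3})$, so $s_j\to0$. By \eqref{I} and \eqref{II}, the sequences $\theta^f(\eta^{j,0})$ and $\theta^f(\eta^{j,1})$ have different limits. By \eqref{dist}, the two paths approach each other and eventually lie within $C\Lambda^{\alpha/2}$ of $\eta^\infty$. So $\theta^f$ is not uniformly continuous on any neighbourhood of $\eta^\infty$. If $\Gamma<2p-4$, both paths converge to $\eta^\infty$, which contradicts continuity.

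For (b), take $\varpi=\lambda^p/j$. Both paths converge to $\eta^\infty$, while $s_j\to0$ and $\Lambda\asymp j^{-2}\lambda^{2p-3-2\gamma}\to0$. By \eqref{dist} and \eqref{I}, the difference quotient of $\theta^f$ between the two paths is at least a constant times $j^{-2}\lambda^{2(p-1-\alpha-\gamma)}$. This is unbounded.

\emph{Step 5: Proof of \textup{(c)}.} We may assume $2<\gamma<p$. Take $L=0$, $h=0$, $f=\sin x_2$ and
\[
Z_2=\Big(0,\ \chi_0(y_1)+\sum_j\chi_j(y)\lambda_j^{-\gamma}\cos\lambda_jx_1\,\sin\lambda_jx_2\Big),
\]
where $\chi_0$ is smooth, supported in $[-\frac12,\frac12]$, and $\chi_0(0)=1$. All coefficients are Lipschitz, and the localization in Step 1 still applies.

Take $\varpi=\lambda^p/j$. Compare $\eta^{j,0}$ with the same path in which $2^{-j}$ is replaced by $2^{-j}+\lambda^{-j}$. Their distance is $O(\lambda^{-j})$, and both converge to $\eta^\infty$. During the looping phase $u=\lambda(X^2-2^{-j})$ solves $\dot u=\lambda^{1-\gamma}\sin u\,\operatorname{Re}\psi$. Hence $\tan(u/2)$ is multiplied by $\exp((\varkappa/2+o(1))\lambda^{p-\gamma}/j)$. For the first path $u\equiv0$. For the second, $u$ starts at $\lambda^{1-j}$ and ends at $\pi+o(1)$. The two values of the filter differ by $(\pi+o(1))/\lambda$, which excludes every H\"older modulus.
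\end{proof}

\section{Proofs of Theorems \ref{normal}, \ref{variation} and \ref{schauder}}\label{s5}

We use the following standard facts on controlled paths \cite[Chapters 4, 7 and 8]{FH}. Let $\hat\eta$ be a smooth path on $[0,1]$ with $\|\hat\eta\|\le R$. For a path $f$ with Gubinelli derivative $f'$, put
\[
\langle f\rangle=|f|_\infty+|f'|_\infty+\sup_{s<t}\frac{|f'_t-f'_s|}{(t-s)^\alpha}+\sup_{s<t}\frac{|f_t-f_s-f'_s(\hat\eta_t-\hat\eta_s)|}{(t-s)^{2\alpha}} .
\]
We always take the natural derivative. It is zero for affine functions of time, it is the integrand for an integral against $\hat\eta$, and otherwise it is given by the chain rule.
\begin{itemize}
\item[(R1)] $\langle fg\rangle\le C\langle f\rangle\langle g\rangle$, $\ \langle\int_0^\cdot f\,d\hat\eta\rangle\le C\langle f\rangle$, and $\langle G(f)\rangle\le C|G|_{C_b^2}(1+\langle f-f_0\rangle)^2$.
\item[(R2)] The solution of $df=G(f)\,d\hat\eta+G_0(f)\,dt$ satisfies $\langle f-f_0\rangle\le C$. In the supremum norm it is a Lipschitz function of $f_0$ and of $\hat\eta$ in the metric $\rho$. The constants depend only on $R$ and the $C_b^3$ norms of $G,G_0$.
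\end{itemize}

\begin{proof}[Proof of Theorem \ref{normal}]
Call the dyadic subintervals of the block of length $\tau_n$ the \emph{cells of level $n$}. Put
\[
w^n=\Phi^{n+1}-\Phi^n,\qquad v^n=\Psi^{n+1}-\Psi^n,\qquad U^n=(\Phi^n,\eta).
\]
Set $\beta^{n_0}=0$ and $\mu^{n_0}=0$. Given level $n$, we construct level $n+1$ from left to right. On the cell $[s,s+\tau_n)$ we solve \eqref{flow} with
\begin{equation}\label{feedback}
\beta^{n+1}=\beta^n+\tau_n^{-1}w^n_s,\qquad\mu^{n+1}=\mu^n+\tau_n^{-1}v^n_s .
\end{equation}
The correctors of levels $n$ and $n+1$ are constant in time on this cell. With $\ell=(t-s)/\tau_n$,
\begin{equation}\label{wv}
(w^n,v^n)_t=(1-\ell)(w^n,v^n)_s+\int_s^t\big[(Z^{n+1},h^{n+1})(U^{n+1})-(Z^n,h^n)(U^n)\big]\,d\eta .
\end{equation}
So the discrepancy present at the start of a cell has been removed by its end.

\emph{Step 1: Estimates on one cell.} Write $\lambda=\lambda_n$ and $\tau=\tau_n$. The path $\hat\eta_\ell=\lambda(\eta_{s+\ell\tau}-\eta_s)$ has norm at most $R$. We measure paths on the cell by $\langle\cdot\rangle$, as functions of $\ell$. For functions of $(t,x)$ we include a supremum over $x$ in $\langle\cdot\rangle$, and put
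\[
N(f)=\max_{i\le2}\lambda^{-i}\langle D^i_xf\rangle .
\]
By (R1), $N(fg)\le CN(f)N(g)$, and integration against $d\eta$ gains a factor $C\lambda^{-1}$ in either norm. All these norms are finite, because the data are smooth.

Let $(\Phi,\beta,U)$ belong to level $n$ or $n+1$, and suppose that
\begin{equation}\label{H}
|D\Phi_s|_\infty\le2,\qquad|D^2\Phi_s|_\infty\le\lambda,\qquad\lambda\tau|\beta|_\lambda\le1 .
\end{equation}
The path $\lambda(U-U_s)$ solves an equation driven by $\hat\eta$. Its vector fields are bounded in $C_b^3$ by \eqref{moll1}, and its drift is the constant $-\lambda\tau\beta$. So $\langle\lambda(U-U_s)\rangle\le C$ by (R2). Hence $\langle G(U)\rangle\le CK$ whenever $G=O_\lambda(K)$. Differentiating \eqref{flow} and using \eqref{moll1}, we get
\begin{align*}
\langle D\Phi-D\Phi_s\rangle&\le C\lambda^{-\sigma}\langle D\Phi\rangle+C\tau|D\beta|_\infty,\\
\langle D^2\Phi-D^2\Phi_s\rangle&\le C\lambda^{-\sigma}\langle D^2\Phi\rangle+C\lambda^{1-\sigma}\langle D\Phi\rangle^2+C\tau|D^2\beta|_\infty .
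\end{align*}
For large $n_0$ the first terms on the right can be absorbed. Thus
\begin{equation}\label{slow}
\langle D^i\Phi-D^i\Phi_s\rangle\le C\lambda^{i-1}\big(\lambda^{-\sigma}+\lambda\tau|\beta|_\lambda\big),\qquad i=1,2 .
\end{equation}
By the chain rule, $N(G(U))\le CK$ whenever $G=O_\lambda(K)$. The same holds with $U$ replaced by any convex combination of $U^n$ and $U^{n+1}$.

Write the $Z$-part of the integrand in \eqref{wv} as
\begin{equation}\label{split}
(Z^{n+1}-Z^n)(U^n)+\Big(\int_0^1D_xZ^{n+1}\big(U^n+u(w^n,0)\big)\,du\Big)w^n,
\end{equation}
and similarly for $h$. By \eqref{moll1} and \eqref{moll2},
\begin{align}
N\big(w^n-(1-\ell)w^n_s\big)&\le C\lambda^{-1-\gamma}+C\lambda^{-\sigma}N(w^n),\label{w0}\\
N\big(v^n-(1-\ell)v^n_s\big)&\le C\lambda^{-1-\nu}+C\lambda^{\kappa-1}N(w^n).\label{v0}
\end{align}
Absorbing once more in \eqref{w0} gives, with $C_0$ independent of $n_0$,
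\begin{equation}\label{w1}
N\big(w^n-(1-\ell)w^n_s\big)\le C_0\lambda^{-1-\gamma}+C_0\lambda^{-\sigma}|w^n_s|_\lambda .
\end{equation}

\emph{Step 2: Induction.} We show, by induction on the level and then on the cell, that
\begin{equation}\label{ind}
|w^n_t|_{\lambda_n}\le2C_0\lambda_n^{-1-\gamma}\ \text{ at endpoints of cells},\qquad
|w^n_t|_{\lambda_n}\le4C_0\lambda_n^{-1-\gamma}\ \text{ for all }t .
\end{equation}
At level $n_0$ the block is a single cell and \eqref{H} is trivial, so \eqref{slow} applies to $\Phi^{n_0}$. Suppose that \eqref{ind} is known at all levels below $n$, and at level $n$ up to time $s$. For levels $n$ and $n+1$ we then have, using $\gamma<p-1$,
\begin{align*}
|D\Phi_s-I|_\infty+\lambda^{-1}|D^2\Phi_s|_\infty&\le C\lambda_{n_0}^{-\sigma}+8C_0\sum_{j\ge n_0}\lambda_j^{-\gamma},\\
\lambda\tau|\beta|_\lambda&\le2C_0\lambda^{1-p}\sum_{j\le n}\lambda_j^{p-1-\gamma}\le CC_0\lambda^{-\gamma}.
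\end{align*}
For large $n_0$ both right-hand sides are at most $\frac12$, so \eqref{H} holds. If also $2C_0\lambda_{n_0}^{-\sigma}\le1$, then \eqref{w1} gives \eqref{ind} on the next cell. This completes the induction, and shows that $|D\Phi^n_t-I|\le\frac12$ at all times.

Since $\gamma+2-\kappa>p>1+\nu$, \eqref{v0} gives the analogous bound for $v^n$, first at endpoints and then everywhere. So on every cell of level $n$,
\begin{equation}\label{Nwv}
N(w^n)\le C\lambda^{-1-\gamma},\qquad N(v^n)\le C\lambda^{-1-\nu}.
\end{equation}
It follows that
\begin{equation}\label{pos}
\|w^n_t\|_{1+\sigma}+\|v^n_t\|_{2-\kappa}\le C\big(\lambda^{\sigma-\gamma}+\lambda^{1-\kappa-\nu}\big)\le C\lambda^{-\eps}.
\end{equation}

\emph{Step 3: Spatial oscillation.} Call a function $\phi$ on a cell \emph{slow} if $\|\phi_s\|_\sigma\le C$ and $\langle\phi-\phi_s\rangle\le C\lambda^{-\sigma}$. Smooth functions of slow functions are slow, by (R1) and the mean value formula. By \eqref{slow}, Step 2 and \eqref{pos}, the functions $D\Phi^n$, $D\Phi^{n+1}$ and their inverses are slow. We claim that if $\phi$ is slow and $-\sigma<q<0$, then
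\begin{equation}\label{osc}
\Big\|\int_s^{s+\tau}\phi\,\partial_if\,d\eta\Big\|_q\le C\lambda^qN(f).
\end{equation}
Indeed, put $H=\int_s^{s+\tau}f\,d\eta$, so that $|H|_\lambda\le C\lambda^{-1}N(f)$. The integral in \eqref{osc} equals
\[
\phi_s\,\partial_iH+\int_s^{s+\tau}(\phi-\phi_s)\,\partial_if\,d\eta .
\]
By \eqref{prod}, the first term has $\B^q$ norm at most $C\|H\|_{1+q}\le C\lambda^qN(f)$. The second is bounded in $L^\infty$ by $C\lambda^{-\sigma}N(f)$. This proves \eqref{osc}.

By the chain rule,
\begin{equation}\label{div}
(\operatorname{div}_xA^n)(U^n)=M_{ji}\,\partial_j\big[A^n_i(U^n)\big],\qquad M=(D\Phi^n)^{-1}.
\end{equation}
Evaluate \eqref{wv} at $t=s+\tau$. Use \eqref{split} and \eqref{moll2}, apply \eqref{osc} to the term \eqref{div}, and bound the other two terms in $L^\infty$. This gives
\begin{align*}
\|w^n_{s+\tau}\|_{\sigma-1}&\le C\big(\lambda^{\sigma-2-\gamma}+\lambda^{-1-\gamma'}+\lambda^{-1-\gamma-\sigma}\big),\\
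\|v^n_{s+\tau}\|_{-\kappa}&\le C\big(\lambda^{-1-\nu-\kappa}+\lambda^{-1-\gamma'}+\lambda^{\kappa-2-\gamma}\big).
\end{align*}
By (a1), all six exponents are smaller than $-p$. Together with \eqref{feedback} and \eqref{pos}, this shows that
\begin{equation}\label{cauchy}
\|\Xi^{n+1}_t-\Xi^n_t\|\le C2^{-\eps n}.
\end{equation}
The level $n_0$ is bounded by Step 1. This proves the first assertion.

\emph{Step 4: Dependence on the path.} Write $\rho=\rho(\eta,\bar\eta)$. Let $e_n$ be the supremum, over $t$ and $x$, of the difference between the values of $(\Phi^n,\Psi^n,\tau_n\beta^n,\tau_n\mu^n)$ for $\eta$ and for $\bar\eta$.

Fix a cell of level $n$, and let $k\in\{n,n+1\}$ and $|z|\le\lambda^{-1}$. Solve $\dot\phi=Z^k(\phi,\eta)\dot\eta-z/\tau$ with $\phi_s=x$, and put $J^k_t(x,z)=\int_s^t(Z^k,h^k)(\phi,\eta)\,d\eta$. The integral in \eqref{wv} equals
\[
J^{n+1}_t(\Phi^n_s+w^n_s,\ \tau\beta^n_s+w^n_s)-J^n_t(\Phi^n_s,\ \tau\beta^n_s).
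\]
Apply (R2) to the rescaled system for $\lambda(\phi,\eta,J,z)$. It shows that $J^k$ is Lipschitz in $(x,z,\eta)$, uniformly in $n$. The calculation leading to \eqref{slow} shows that the $Z$-component of $J^k$ has derivatives in $x$ and $z$ bounded by $C\lambda^{-\sigma}\le\frac14$. Therefore
\[
|w^n_t-\bar w^n_t|\le(1-\ell)|w^n_s-\bar w^n_s|+\tfrac12|w^n_s-\bar w^n_s|+C(e_n+\rho).
\]
At $\ell=1$ this is a contraction, so $|w^n-\bar w^n|\le C(e_n+\rho)$ throughout the block. The same bound for $v^n$ then follows from \eqref{wv}. Hence $e_{n+1}\le C(e_n+\rho)$, and $e_n\le C^n\rho$.

The $C_b^2$ norms of $\Phi^k-\mathrm{id}$ and $\Psi^k$ are at most $C^k$, so interpolation gives $\|\Xi^k_t(\eta)-\Xi^k_t(\bar\eta)\|\le C^k\rho^\eps$. By \eqref{cauchy},
\[
\|\Xi_t-\bar\Xi_t\|\le C2^{-\eps k}+C^k\rho^\eps,\qquad n_0\le k\le n\wedge\bar n .
\]
Choose $k$ to be a small multiple of $\log(1/\delta)$, but at least $n_0$.
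\end{proof}

\begin{proof}[Proof of Theorem \ref{variation}]
Regard \eqref{flow} as driven by $\omega$, with zero coefficients in the $\zeta$ directions. The preceding proof then applies with all controlled norms taken relative to $\omega$, and with $U^j=(\Phi^j,\omega)$. Since $\zeta$ is bounded, $V^j$ satisfies the bounds \eqref{moll1} and \eqref{moll2} stated for $Z^j$.

Consider a cell of level $j$, and put $\lambda=\lambda_j$. The function $V^j(U^j)$ is slow, because $DV^j=O_\lambda(\lambda^{1-\sigma})$ and $\langle U^j-U^j_s\rangle\le C\lambda^{-1}$. Since $\nu=\gamma$ and $\kappa=1-\sigma$, the bound \eqref{slow} also holds for $\Psi^j$ and $\Psi^{j+1}$, with $\mu$ in place of $\beta$. So their gradients are slow, and so are $F^{(j)}$ and $F^{(j+1)}$. Write
\[
G^{j+1}-G^j=(F^{(j+1)}-F^{(j)})V^j(U^j)+F^{(j+1)}\big(V^{j+1}(U^{j+1})-V^j(U^j)\big).
\]
Apply the mean value formula to the first term, and \eqref{split}, \eqref{moll2} and \eqref{div} to the second. With \eqref{Nwv} we obtain two facts.
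\begin{itemize}
\item[(i)] $\langle D^i(G^{j+1}-G^j)\rangle\le C\lambda^{i-\gamma}$ for $i=0,1$.
\item[(ii)] $G^{j+1}-G^j$ is a finite sum of terms $\phi\,\partial_if$, with $\phi$ slow and $N(f)\le C\lambda^{-1-\gamma}$, plus a remainder with $\langle\cdot\rangle\le C(\lambda^{-\gamma'}+\lambda^{-\gamma-\sigma})$. Here $f$ is a component of $w^j$, $v^j$ or $A^j(U^j)$.
\end{itemize}
Let $I^j_t=\int_{t_0}^t(G^{j+1}-G^j)\,d\omega$, and let $\hat I^j$ be its piecewise linear interpolation on the cells of level $j$. By (i), within a cell,
\[
\|I^j_t-I^j_s\|_\sigma\le C\lambda^{\sigma-\gamma}|t-s|^\alpha .
\]
The difference $I^j-\hat I^j$ vanishes at the endpoints of cells, so it satisfies this bound on the whole block. By (ii) and \eqref{osc}, the time derivative of $\hat I^j$ is $O(\lambda^{-\eps})$ in $\B^{\sigma-1}$, as in Step 3 above. Both bounds are summable in $j$. Take
\[
\xi=\int_{t_0}^\cdot G^{n_0}\,d\omega+\sum_{n_0\le j<n}(I^j-\hat I^j),\qquad\xi'=\sum_{n_0\le j<n}\frac{d\hat I^j}{dt}.\qedhere
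\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{schauder}]
Since $r+\sigma>2$, \eqref{prod} gives
\[
\|\tilde a:D^2u\|_{r-2}+\|\tilde b\cdot\nabla u+\tilde cu\|_{-\kappa}\le C[\G]\|u\|_r .
\]
As $r-2<-\kappa$, this proves the first assertion.

Fix $x_0$. Let $K_{s,t}$ be $\Delta_j$ applied to the centred Gaussian density with covariance $\int_s^t\tilde a_{t'}(x_0)\,dt'$. Rescaling its Fourier transform shows that, for some $c_0>0$ and every $m$,
\[
|K_{s,t}(z)|+2^{-j}|\nabla K_{s,t}(z)|\le C_m2^{jd}(1+2^j|z|)^{-m}E_{s,t},\qquad E_{s,t}=e^{-c_04^j(t-s)} .
\]
Freeze the leading coefficient at $x_0$. Duhamel's formula gives
\[
\Delta_ju_s(x_0)=K_{s,t}*u_t(x_0)+\int_s^tK_{s,t'}*\Big(\tfrac12(\tilde a-\tilde a(x_0)):D^2u+\tilde b\cdot\nabla u+\tilde cu\Big)_{t'}(x_0)\,dt' .
\]
The function $\psi=(\tilde a_{t'}-\tilde a_{t'}(x_0))K_{s,t'}(x_0-\cdot)$ has $L^1$ norm at most $C2^{-j\sigma}E_{s,t'}$. It also satisfies $\|\psi(\cdot+z)-\psi\|_{L^1}\le C|z|^\sigma E_{s,t'}$. For $|z|\ge2^{-j}$ this follows from the $L^1$ bound, and for $|z|\le2^{-j}$ from the gradient bound on $K$. By Lemma \ref{pair}(i) with $\Lambda=1$, the second order term in the integrand is at most $CE_{s,t'}\|u_{t'}\|_r$.

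The kernel $K$ has the same frequency support as $\Delta_j$. So the lower order terms contribute at most $C2^{j\kappa}E_{s,t'}\|u_{t'}\|_r$, and the terminal term at most $C2^{-jq}E_{s,t}\|u_t\|_q$. Multiply by $2^{jr}$ and take the supremum over $j$ and $x_0$:
\[
\|u_s\|_r\le C(t-s)^{(q-r)/2}\|u_t\|_q+C\int_s^t(t'-s)^{-(r+\kappa)/2}\|u_{t'}\|_r\,dt' .
\]
Both singularities are integrable. The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} finishes the proof.
\end{proof}

It remains to record the elementary facts on negative norms used above.

\begin{lemma}\label{pair}
Let $0<\sigma<1$, $-\sigma<q<0$, and let $F$ be bounded and continuous.
\begin{itemize}
\item[\textup{(i)}] Suppose that $\|\psi\|_{L^1}\le K$ and $\|\psi(\cdot+z)-\psi\|_{L^1}\le K(\Lambda|z|)^\sigma$ for all $z$, where $\Lambda\ge1$. Then $|\int\psi F|\le CK\Lambda^{-q}\|F\|_q$.
\item[\textup{(ii)}] If $|D\Phi-I|\le\frac12$ and $\|D\Phi\|_\sigma\le K$, then $\|F\circ\Phi\|_q\le C_K\|F\|_q$.
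\end{itemize}
\end{lemma}

\begin{proof}
(i) The kernels of the nontrivial blocks have mean zero, so $\|\Delta_i\psi\|_{L^1}\le CK\min(1,(\Lambda2^{-i})^\sigma)$. Hence
\[
\Big|\int\psi F\Big|\le CK\|F\|_q\sum_i2^{-iq}\min\big(1,(\Lambda2^{-i})^\sigma\big)\le CK\Lambda^{-q}\|F\|_q .
\]
(ii) The map $\Phi$ is a bi-Lipschitz diffeomorphism, and $D\Phi^{-1}$ is $\sigma$-H\"older. Let $K_j$ be the kernel of $\Delta_j$. Then $\Delta_j(F\circ\Phi)(x_0)=\int\psi F$, with $\psi=K_j(x_0-\Phi^{-1}(\cdot))\det D\Phi^{-1}$. Here $\|\psi\|_{L^1}\le C$, and $\|\psi(\cdot+z)-\psi\|_{L^1}\le C(2^j|z|+|z|^\sigma)$ for $|z|\le2^{-j}$. Apply (i) with $\Lambda=1\vee2^j$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{APT} A. L. Allan, J. Pieper and J. Teichmann. Rough SDEs and robust filtering for jump-diffusions. arXiv:2507.05930.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
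\bibitem{BZ} L. Broux and L. Zambotti. The sewing lemma for $0<\gamma\le1$. \emph{J. Funct. Anal.} 283 (2022).
\bibitem{BCLL} F. Bugini, M. Coghi, K. L\^e and C. Ling. Young parabolic PDEs and the martingale problem for Young SDEs. arXiv:2610.26291.
\bibitem{BFLZ} F. Bugini, P. K. Friz, K. L\^e and H. Zhang. Rough stochastic filtering. arXiv:2509.11825.
\bibitem{Clark} J. M. C. Clark. The design of robust approximations to the stochastic differential equations of nonlinear filtering. In \emph{Communication Systems and Random Process Theory}, 721--734. Sijthoff \& Noordhoff, 1978.
\bibitem{CC} J. M. C. Clark and D. Crisan. On a robust version of the integral representation formula of nonlinear filtering. \emph{Probab. Theory Related Fields} 133 (2005), 43--56.
\bibitem{CDFO} D. Crisan, J. Diehl, P. K. Friz and H. Oberhauser. Robust filtering: Correlated noise and multidimensional observation. \emph{Ann. Appl. Probab.} 23 (2013), 2139--2160.
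\bibitem{Davie} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008).
\bibitem{Davis} M. H. A. Davis. A pathwise solution of the equations of nonlinear filtering. \emph{Teor. Veroyatn. Primen.} 27 (1982), 160--167.
\bibitem{DS} M. H. A. Davis and M. P. Spathopoulos. Pathwise nonlinear filtering for nondegenerate diffusions with noise correlation. \emph{SIAM J. Control Optim.} 25 (1987), 260--278.
\bibitem{DOR} J. Diehl, H. Oberhauser and S. Riedel. A L\'evy area between Brownian motion and rough paths with applications to robust nonlinear filtering and rough partial differential equations. \emph{Stochastic Process. Appl.} 125 (2015), 161--181.
\bibitem{FIR} F. Flandoli, E. Issoglio and F. Russo. Multidimensional stochastic differential equations with distributional drift. \emph{Trans. Amer. Math. Soc.} 369 (2017), 1665--1688.
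\bibitem{FH} P. K. Friz and M. Hairer. \emph{A Course on Rough Paths}, 2nd ed. Springer, 2020.
\bibitem{FHL} P. K. Friz, A. Hocquet and K. L\^e. Rough stochastic differential equations. arXiv:2106.10340.
\bibitem{FV} P. K. Friz and N. B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge Univ. Press, 2010.
\bibitem{HWZ} Z. Hao, M. Wu and X. Zhang. Schauder's estimate for nonlocal kinetic equations and its applications. arXiv:1903.09967.
\bibitem{Henry} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840. Springer, 1981.
\bibitem{Huber} F. Huber. Systems of rough stochastic differential equations I: weak existence and Yamada--Watanabe. arXiv:2609.25231.
\bibitem{LV} T. Lyons and N. Victoir. An extension theorem to rough paths. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007), 835--847.
\bibitem{QT} Z. Qian and J. Tudor. Differential structure and flow equations on rough path space. \emph{Bull. Sci. Math.} 135 (2011), 695--732.
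\bibitem{SGH} S. Srinivasan, V. Gupta and H. Honnappa. Robust filtering of L\'evy-driven stochastic models. arXiv:2602.14310.
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\end{thebibliography}

\end{document}
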